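# Robust experiments with any number of Stern-Gerlach magnets: derivation of all pure spin-1/2 states and the role of three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all robust experiments in which a source feeds $N$ Stern-Gerlach magnets with two outcomes each. The logical-inference criterion of constant, minimal Fisher information is imposed on each magnet after selecting on the outcomes of the others. We also require that turning one magnet cannot make a possible result of the others impossible. The solutions are shown to be exactly the Born-rule probabilities of the pure states of $N$ spin-1/2 objects, up to the labeling of the detectors. No Hilbert space, linearity or symmetry of the source is assumed, and the no-signalling equalities are derived. Robustness turns out to be equivalent to separation of source and apparatus combined with constant, nonzero Fisher information. In four or more spatial dimensions, a robust experiment has a quantum model if and only if it splits into independent experiments with at most two magnets each.

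**Keywords:** logical inference, Fisher information, Born rule, multipartite correlations

## 1. Introduction

Quantum theory describes $N$ spin-1/2 objects by $2^N$ complex amplitudes, whereas an experiment supplies only magnet directions and detector counts. One would like to know which property of the counts forces this description.

De Raedt, Katsnelson, Donker and Michielsen [1], building on Ref. [2], considered two candidates. One is *separation*: the data can be written in terms of one matrix for the source and one for each magnet. The other is *robustness*, a criterion from logical inference (LI): the sensitivity of the probabilities to a small turn of a magnet is nonzero, uniform and as small as possible. They obtained the spin-1/2 description of the Stern-Gerlach (SG) experiment and the singlet description of the Einstein-Podolsky-Rosen-Bohm (EPRB) experiment. In both cases, assumed symmetries reduce the problem to one function of one angle.

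The general case is not a routine extension. Without symmetry there are $2^N-1$ unknown functions of $2N$ angles. Moreover, from three magnets onward there are separated, no-signalling descriptions that no quantum system can reproduce [3].

In this paper we solve the problem for every $N$ and without symmetry assumptions. With the definitions of Section 3, an experiment is robust if and only if

$$
P(x_1,\dots,x_N|\mathbf a_1,\dots,\mathbf a_N)=\langle\Psi|\bigotimes_{k=1}^N\frac{1+\epsilon_kx_k\,\mathbf a_k\cdot\boldsymbol\sigma}{2}|\Psi\rangle \tag{1}
$$

for some unit vector $\Psi\in(\mathbb C^2)^{\otimes N}$ and signs $\epsilon_k=\pm1$. Here $\mathbf a_k$ is the direction of magnet $k$, $x_k=\pm1$ is its outcome, and $\boldsymbol\sigma$ denotes the Pauli matrices. The sign $\epsilon_k$ records which detector is called $+1$.

Section 2 treats one magnet. Section 3 derives Eq. (1), first by separation and then by LI. Section 4 shows that the result depends on space being three-dimensional. Section 5 compares it with earlier work, and Section 6 summarizes.

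## 2. Stern-Gerlach experiment with an arbitrary source

The direction $\mathbf a$ ranges over the unit sphere $S\subset\mathbb R^d$. The physical case is $d=3$, but this section and Section 3.2 hold for all $d\ge3$.

Write the probability of the outcome $x=\pm1$ as $P(x|\mathbf a)=[1+xE(\mathbf a)]/2$, with $E$ continuously differentiable. Wherever $|E|<1$, the Fisher information is

$$
I=\sum_{x=\pm1}\frac{|\nabla P(x|\mathbf a)|^2}{P(x|\mathbf a)}=\frac{|\nabla E|^2}{1-E^2}, \tag{2}
$$

where $\nabla$ is the gradient on $S$. If $E$ depends on a polar angle only, this is the quantity used in Refs. [1,2]. As in those papers, we call the experiment *robust* if $E$ is not constant, $I$ does not depend on $\mathbf a$, and $I$ has the smallest value compatible with these two demands.

Suppose that the first two demands are met. Points with $|E|=1$ are extrema, so $|\nabla E|^2=I(1-E^2)$ holds on all of $S$, and $I>0$. Every critical point therefore has $E=\pm1$. In particular, $E$ attains the value $+1$ at some $\mathbf M$ and the value $-1$ at some $\mathbf M'$.

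The function $\Theta=\arccos E$ is continuous and satisfies $|\nabla\Theta|=\sqrt I$ wherever $0<\Theta<\pi$. It is thus Lipschitz with constant $\sqrt I$ for the angular distance $\angle$, and

$$
\pi=\Theta(\mathbf M')-\Theta(\mathbf M)\le\sqrt I\,\angle(\mathbf M,\mathbf M')\le\pi\sqrt I. \tag{3}
$$

Hence $I\ge1$. If $I=1$, then $\mathbf M'=-\mathbf M$, and the Lipschitz bound gives both $\Theta(\mathbf a)\le\angle(\mathbf a,\mathbf M)$ and $\pi-\Theta(\mathbf a)\le\pi-\angle(\mathbf a,\mathbf M)$. It follows that $E=\mathbf a\cdot\mathbf M$. This function does have $I=1$, so the robust SG experiments are precisely

$$
P(x|\mathbf a)=\frac{1+x\,\mathbf a\cdot\mathbf M}{2},\qquad|\mathbf M|=1. \tag{4}
$$

The direction $\mathbf M$ and the symmetry about it, which are inputs in Ref. [1], are consequences here.

## 3. Einstein-Podolsky-Rosen-Bohm experiment with $N$ stations

The source now sends a signal to each of $N$ stations, each consisting of a magnet and two detectors. An event is a string $x=(x_1,\dots,x_N)$, recorded at the setting $a=(\mathbf a_1,\dots,\mathbf a_N)$. Different events are taken to be independent, so the experiment is described by probabilities $P(x|a)$. We abbreviate $\mathbf n_k=x_k\mathbf a_k$.

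We repeatedly use the fact that a real-analytic function on a product of spheres either vanishes identically or is nonzero on a dense open set.

### 3.1 Separation procedure

Let $d=3$ and $\Pi(\mathbf n)=(1+\mathbf n\cdot\boldsymbol\sigma)/2$. Extending the representation of Ref. [1], we call the description *separated* if

$$
P(x|a)=F(\mathbf n_1,\dots,\mathbf n_N)=\mathrm{Tr}\,\rho\;\Pi(\mathbf n_1)\otimes\dots\otimes\Pi(\mathbf n_N) \tag{5}
$$

for a hermitian matrix $\rho$ of unit trace. We do not require $\rho$ to be positive. Tensor products of the unit and Pauli matrices form a basis, so Eq. (5) says only that $P$ is a function of the $\mathbf n_k$ that is affine in each of them.

Singling out station $k$, we write

$$
F=\tfrac12(q+\mathbf v\cdot\mathbf n_k),\qquad|\mathbf v|\le q, \tag{6}
$$

where $q\not\equiv0$ and $\mathbf v$ are polynomials in the other $\mathbf n_l$. The Fisher information of the complete data about $\mathbf a_k$ is $I_k=\sum_x|\nabla_kP|^2/P$, defined at the settings where all probabilities are positive. We now show that Eq. (1) holds if every $I_k$ is a nonzero constant.

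Let $y$ denote the outcomes of the other stations, and let $q_y,\mathbf v_y$ be the corresponding values of $q,\mathbf v$. Fix the other directions in the dense set where all $q_y>0$, and put $\mathbf m_y=\mathbf v_y/q_y$. Since $\sum_yq_y=1$, Eq. (2) gives, for all but finitely many $\mathbf a_k$,

$$
I_k=\sum_yq_y\frac{|\mathbf m_y|^2-(\mathbf a_k\cdot\mathbf m_y)^2}{1-(\mathbf a_k\cdot\mathbf m_y)^2}
=1-\sum_yq_y\frac{1-|\mathbf m_y|^2}{1-(\mathbf a_k\cdot\mathbf m_y)^2}. \tag{7}
$$

In the last sum, the terms with $|\mathbf m_y|=0$ or $1$ are constant. Suppose there are other terms, and let $r\mathbf e$, with $|\mathbf e|=1$ and $0<r<1$, be a longest $\mathbf m_y$ among them. On a great circle $\mathbf a_k=\mathbf e\cos t+\mathbf e'\sin t$, the sum of these other terms is meromorphic in $t$.

At $t=i\,\mathrm{arcosh}(1/r)$, the real part of $\mathbf a_k\cdot\mathbf m_y$ is $\mathbf e\cdot\mathbf m_y/r$. The denominator of such a term therefore vanishes there exactly when $\mathbf m_y=\pm r\mathbf e$. The singular terms are all positive multiples of $1/(1-r^2\cos^2t)$ and cannot cancel. The sum has a pole, which contradicts the constancy of $I_k$.

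Thus $|\mathbf v|^2(q^2-|\mathbf v|^2)=0$ on a dense set, and one of the two factors vanishes identically. If $\mathbf v\equiv0$, then $I_k=0$, which is excluded. We are left with

$$
|\mathbf v|\equiv q\quad\text{at every station}. \tag{8}
$$

Next we extract a wavefunction from Eq. (8). Introduce the polynomial in $2N$ independent complex variables

$$
f(z,w)=\sum_{\mu,\nu\in\{0,1\}^N}\rho_{\mu\nu}\prod_{l=1}^Nz_l^{\mu_l}w_l^{\nu_l}
=f_{00}+f_{10}z_k+f_{01}w_k+f_{11}z_kw_k, \tag{9}
$$

where the $f_{ij}$ do not contain $z_k$ or $w_k$. For $w=\bar z$, the matrix $(f_{ij})$ is the contraction of $\rho$ with the vectors $(1,\bar z_l)^T$ at the stations $l\ne k$. It is therefore a positive multiple of $q+\mathbf v\cdot\boldsymbol\sigma$, whose determinant vanishes by Eq. (8). A polynomial that vanishes whenever $w=\bar z$ is zero. Hence, identically and for every $k$,

$$
f\,\frac{\partial^2f}{\partial z_k\partial w_k}-\frac{\partial f}{\partial z_k}\frac{\partial f}{\partial w_k}=f_{00}f_{11}-f_{10}f_{01}=0. \tag{10}
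$$

Factor $f$ into irreducible polynomials over $\mathbb C$. Since $f$ has degree at most one in each variable, each variable occurs in at most one factor.

No factor $g$ contains both $z_k$ and $w_k$. If it did, Eq. (10) would give $g\,\partial_{z_k}\partial_{w_k}g=(\partial_{z_k}g)(\partial_{w_k}g)$. The irreducible polynomial $g$ would then divide one of its two nonzero partial derivatives, which is impossible by degree.

Let $g^*$ be obtained from $g$ by conjugating its coefficients and interchanging $z$ and $w$. Hermiticity of $\rho$ means $f^*=f$, so this operation permutes the factors, up to constants. It fixes none of them, because a fixed factor would contain some pair $z_k,w_k$.

The factors thus come in pairs $g,g^*$. Taking one from each pair gives a polynomial $h$ with $f=C\,hh^*$. Because $f(z,\bar z)=C|h(z,\bar z)|^2$ is nonnegative and not identically zero, $C$ is positive, and we absorb it into $h$.

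For each $k$, the polynomial $h$ contains at most one of $z_k,w_k$, since otherwise $hh^*$ would be quadratic in $z_k$. Let $J$ be the set of $k$ for which it contains $w_k$. Interchanging $z_k$ and $w_k$ for $k\in J$ turns $f$ into a product

$$
\Big(\sum_\mu\psi_\mu z^\mu\Big)\Big(\sum_\nu\bar\psi_\nu w^\nu\Big).
$$

The same interchange transposes $\rho$ at the stations in $J$. This partial transpose therefore equals $|\psi\rangle\langle\psi|$, with $\|\psi\|^2=\mathrm{Tr}\,\rho=1$.

Finally, $\Pi(\mathbf n)^T=\sigma^y\Pi(-\mathbf n)\sigma^y$. Equation (5) becomes Eq. (1), with $\Psi=\prod_{k\in J}\sigma_k^y\,\psi$ and $\epsilon_k=-1$ exactly for $k\in J$. We conclude that a separated description with constant, nonzero Fisher informations is always that of a pure state.

### 3.2 Logical-inference treatment

We now drop Eq. (5) and start from an arbitrary $P(x|a)$. Let $Q_k=\sum_{x_k}P(x|a)$ be the probability of the outcomes at the stations other than $k$. At this stage $Q_k$ may depend on $\mathbf a_k$.

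Keeping only the events with given outcomes and directions at those stations leaves a *selected* SG experiment at station $k$, with average

$$
E_k(\mathbf a_k)=\frac1{Q_k}\sum_{x_k=\pm1}x_kP(x|a). \tag{11}
$$

We call the $N$-station experiment *robust* if it satisfies three assumptions.

1. $P(x|a)$ is continuously differentiable in $a$.
2. With the other outcomes and directions fixed, if $Q_k>0$ for one $\mathbf a_k$, then $Q_k>0$ for all $\mathbf a_k$.
3. Every selected experiment with $Q_k>0$ is robust in the sense of Section 2.

Assumption 2 ensures that a selected experiment can be performed for every direction of its magnet. It is a weak form of no-signalling that concerns only whether a probability vanishes. For the form $P=[1+x_1x_2E(\theta)]/4$ used in Ref. [1], assumption 2 is automatic and assumption 3 is the criterion applied there.

By Eq. (4), whenever $Q_k>0$,

$$
P(x|a)=Q_k\,\frac{1+\mathbf n_k\cdot\mathbf M_k}{2}=\frac{Q_k}{4}\,|\mathbf n_k+\mathbf M_k|^2, \tag{12}
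$$

where the unit vector $\mathbf M_k$ depends on the outcomes and directions at the other stations. The task is to prove that $Q_k$ does not depend on $\mathbf a_k$.

**The impossible events.** By Eq. (12) and assumption 2, the vanishing of $P$ is unaffected by $(x_k,\mathbf a_k)\to(-x_k,-\mathbf a_k)$. Hence there is a closed set $\mathcal Z\subset S^N$ such that $P(x|a)=0$ exactly when $(\mathbf n_1,\dots,\mathbf n_N)\in\mathcal Z$.

Call a subset of $S^N$ a *line* if one $\mathbf n_k$ runs through $S$ and the others are fixed. Every line either lies in $\mathcal Z$ or meets it in exactly one point, namely $\mathbf n_k=-\mathbf M_k$.

Normalization excludes $\mathcal Z=S^N$. If $\mathcal Z$ contained a product of nonempty open sets, we could enlarge the factors to $S$ one at a time. So $\mathcal Z$ has empty interior, and all $2^N$ probabilities are positive on a dense open set of settings.

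At such a setting, $\mathcal Z$ determines every $\mathbf M_k$. Through Eq. (12) it then determines the ratio of the probabilities of any two strings that differ in one place. These ratios, normalization and continuity fix $P$. Thus *two robust experiments with the same $\mathcal Z$ are identical*.

**Two stations.** Suppose first that $\mathcal Z$ contains a line, say $S\times\{\mathbf u_2\}$. Any other parallel line supplies a point $(\mathbf u_1,\mathbf u_2')\in\mathcal Z$ with $\mathbf u_2'\neq\mathbf u_2$. The line $\{\mathbf u_1\}\times S$ then meets $\mathcal Z$ twice and so lies in it.

A point of $\mathcal Z$ outside these two lines would likewise give a second line $\{\mathbf u_1'\}\times S\subset\mathcal Z$. Every line $S\times\{\mathbf n_2\}$ would then meet $\mathcal Z$ twice, forcing $\mathcal Z=S\times S$. Therefore $\mathcal Z$ is the union of the two lines. By the uniqueness just proved,

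$$
P=\tfrac14(1-\mathbf n_1\cdot\mathbf u_1)(1-\mathbf n_2\cdot\mathbf u_2). \tag{13}
$$

Suppose next that $\mathcal Z$ contains no line. Then $Q_1$ and $Q_2$ are positive everywhere, and $\mathcal Z$ is the graph $\mathbf n_1=\phi(\mathbf n_2)$ of a bijection of $S$. The components of $\phi=-\mathbf M_1$ are values of $-E_1$ at the coordinate directions, so $\phi$ is continuously differentiable. For $x_1=x_2=1$, the two versions of Eq. (12) give

$$
Q_1\,|\mathbf a_1-\phi(\mathbf a_2)|^2=Q_2\,|\mathbf a_2-\phi^{-1}(\mathbf a_1)|^2. \tag{14}
$$

Put $\mathbf a_1=\phi(\mathbf b)$ and let $\mathbf a_2\to\mathbf b$. The ratio $|\phi(\mathbf a_2)-\phi(\mathbf b)|/|\mathbf a_2-\mathbf b|$ tends to $\sqrt{Q_2/Q_1}>0$, whatever the direction of approach. In other words, $\phi$ is conformal.

Every $C^1$ conformal diffeomorphism of $S$ is a Möbius transformation, possibly orientation-reversing. For $d=3$ this is the classification of the holomorphic and antiholomorphic bijections of the Riemann sphere. For $d\ge4$ it is Liouville's theorem, in the $C^1$ form of Ref. [4].

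Equivalently, there is an orthochronous Lorentz matrix $\Lambda$ such that $\Lambda(1,\mathbf b)=\lambda(\mathbf b)\,(1,\phi(\mathbf b))$, with $\lambda$ positive and affine. With $\eta$ the Minkowski product of signature $(+,-,\dots,-)$, consider

$$
P=\frac{\eta\big((1,\mathbf n_1),\Lambda(1,\mathbf n_2)\big)}{4\Lambda_{00}}
=\frac{\lambda(\mathbf n_2)}{2\Lambda_{00}}\;\frac{1-\mathbf n_1\cdot\phi(\mathbf n_2)}{2}. \tag{15}
$$

This expression is nonnegative and normalized. It has the form (12) at station 1. Moving $\Lambda$ to the other side of $\eta$ shows that it also has this form at station 2. It is thus a robust experiment with zero set $\mathcal Z$, and so it equals the given one.

Equations (13) and (15) exhaust the robust two-station experiments. The singlet is the case $\Lambda=1$. In all of them, the probabilities at one station are independent of the direction at the other.

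**Any number of stations.** Fix the outcomes and directions at all stations except $k$ and $l$, and let

$$
R=\sum_{x_k,x_l}P=\sum_{x_l}Q_k=\sum_{x_k}Q_l.
$$

By assumption 2, $R$ is positive either for all $(\mathbf a_k,\mathbf a_l)$ or for none. In the first case $P/R$ is a robust two-station experiment, so $Q_k/R$ does not depend on $\mathbf a_k$.

Now take the directions other than $\mathbf a_k$ in the dense set where all $2^{N-1}$ values of $Q_k$ are positive. Two values whose outcome strings differ only at station $l$ share the same $R$. Their ratio is therefore independent of $\mathbf a_k$. This holds for every $l\ne k$, and the values sum to one, so each value is independent of $\mathbf a_k$. Continuity extends this to all settings.

These are the no-signalling equalities. With them, Eq. (12) says that $P$ depends on $(x_k,\mathbf a_k)$ only through $\mathbf n_k$, and is affine in $\mathbf n_k$, for every $k$. It also gives $q=Q_k$ and $\mathbf v=Q_k\mathbf M_k$ in Eq. (6). We conclude that a robust experiment is separated and satisfies Eq. (8). By Eq. (7), it has $I_k=1$.

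### 3.3 Discussion

It remains to check that Eq. (1) is robust. Contracting $\Psi$ with the eigenvectors observed at the other stations leaves a vector in $\mathbb C^2$ that does not depend on $\mathbf a_k$. Its squared norm is $Q_k$, and if it is nonzero it yields Eq. (4). Assumptions 1–3 therefore hold. Together with Sections 3.1 and 3.2, this proves our first result.

> **Result 1.** For $d=3$ and every $N\ge1$, the following are equivalent:
>
> (I) The experiment is robust.
>
> (II) Its description is separated and every $I_k$ is a nonzero constant.
>
> (III) Its probabilities are given by Eq. (1).

The data fix the wavefunction up to time reversal of uncorrelated parts. Indeed, suppose two representations (1) of the same data have signs that differ on a set $J$. Their projectors are then related by transposition and conjugation with $\sigma^y$ on $J$. The partial transpose of a pure state is positive only if the state is a product across that cut. So, up to a phase, the two vectors differ by time reversal of a tensor factor.

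Result 1 has two further consequences.

*Mixed states.* Every density matrix of $N$ spins is a marginal of a pure state of $2N$ spins. Up to detector labels, the statistics of density matrices are therefore exactly those of robust experiments in which some stations go unrecorded. For spin 1/2, this gives one answer to the question, raised in Ref. [5], of how mixed states can be covered by LI.

*Bell correlations.* Allow each of $N$ parties two settings with two outcomes. A table of probabilities then has a finite-dimensional quantum model if and only if it is a mixture of robust experiments, each restricted to two directions per station.

Such mixtures are quantum by Result 1. For the converse we use Jordan's lemma, as in Ref. [6]: two hermitian involutions decompose into common irreducible blocks of dimension one or two. Every quantum table is thus a mixture of tables from pure states on products of such blocks. In a two-dimensional block both observables have the form $\mathbf a\cdot\boldsymbol\sigma$. A one-dimensional block is reproduced by an uncorrelated spin measured along $\pm\mathbf M$. Each term is then of the form (1).

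Three examples show why the hypotheses take the form they do.

- *Assumption 2 cannot be dropped.* Take $P=\frac14(1+x_1\,\mathbf a_1\cdot\mathbf a_2)(1+x_2\,\mathbf a_2\cdot\mathbf M)$. Every selected experiment obeys Eq. (4) wherever it is defined, yet the counts at station 1 depend on $\mathbf a_2$.

- *Minimality cannot be dropped from (I).* The nonminimal solution $P=\frac14(1+x_1x_2\cos2\theta)$ of Ref. [1] has constant $I=4$. For $\mathbf a_1\in\{\mathbf e_z,\mathbf e_x\}$ and $\mathbf a_2\in\{\mathbf e_z,\mathbf e_y\}$, its correlations are $+1,-1,-1,-1$. This is a Popescu-Rohrlich box [7].

- *Selection cannot be dropped from (I).* For $N\ge4$, choose orthonormal vectors $u_0,u_{ki}\in\mathbb R^{2^N}$ with all entries of $u_0$ equal and positive. Define the vector of square roots of the probabilities by $\sqrt P=\sqrt{1-N\delta^2}\,u_0+\delta\sum_{k,i}(\mathbf a_k)_iu_{ki}$. For small $\delta>0$, assumptions 1 and 2 hold and $I_k=8\delta^2$. The unselected Fisher information thus has no smallest nonzero constant value.

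## 4. Robust experiments in more than three dimensions

Section 3.2 shows, for every $d\ge3$, that a robust experiment has $P=F(\mathbf n_1,\dots,\mathbf n_N)$ with $F$ affine in each argument. We now ask when such an experiment has any quantum description at all.

By a *quantum model* we mean a unit vector $\psi$ in a Hilbert space of arbitrary dimension, together with self-adjoint operators $A_k(\mathbf a)$ that satisfy $A_k(\mathbf a)^2=1$ and commute for different $k$, such that

$$
P(x|a)=\Big\|\prod_{k=1}^N\frac{1+x_kA_k(\mathbf a_k)}{2}\,\psi\Big\|^2. \tag{16}
$$

Mixed states and generalized measurements reduce to this form by the usual dilations. We assume no relation between the operators for different directions.

### 4.1 Two stations

The matrix $\Lambda$ in Eq. (15) is a boost, of rapidity $\beta\ge0$ along a unit vector $\mathbf e$, preceded and followed by orthogonal transformations. In suitable orthonormal frames at the two stations, Eq. (15) is therefore equivalent to

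$$
\langle x_1\rangle=c\,a_\parallel,\qquad\langle x_2\rangle=c\,b_\parallel,\qquad
\langle x_1x_2\rangle=a_\parallel b_\parallel+s\,\mathbf a_\perp\cdot\mathbf b_\perp. \tag{17}
$$

Here $\mathbf a,\mathbf b$ are the two directions, components refer to $\mathbf e$, $c=\tanh\beta$, and $s=\sqrt{1-c^2}$. We write $A,B$ for $A_1,A_2$.

A quantum model exists. Following Tsirelson [8], take anticommuting hermitian involutions $\gamma_1,\dots,\gamma_d$, and set $A(\mathbf a)=\mathbf a\cdot\boldsymbol\gamma\otimes1$ and $B(\mathbf b)=1\otimes(\mathbf b\cdot\boldsymbol\gamma)^T$. Apply $G=(1+c\,\mathbf e\cdot\boldsymbol\gamma)^{1/2}$ to the first factor of the standard maximally entangled vector. The identity

$$
G\,(\mathbf a\cdot\boldsymbol\gamma)\,G=a_\parallel(c+\mathbf e\cdot\boldsymbol\gamma)+s\,\mathbf a_\perp\cdot\boldsymbol\gamma
$$

then gives Eq. (17). Similarly, a $+1$ eigenvector of $\mathbf M\cdot\boldsymbol\gamma$ gives Eq. (4).

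We also need to know that every model of Eq. (17) has this anticommuting structure. Take an arbitrary model. Since $\langle A(\mathbf e)B(\mathbf e)\rangle=1$, we have $A(\mathbf e)\psi=B(\mathbf e)\psi$. The vectors $\psi_\pm=\frac12[1\pm A(\mathbf e)]\psi$ satisfy $B(\mathbf e)\psi_\pm=\pm\psi_\pm$ and $\|\psi_\pm\|^2=(1\pm c)/2$. We claim that the unit vector

$$
\Phi=\frac{\psi_+}{\sqrt{1+c}}+\frac{\psi_-}{\sqrt{1-c}}
\quad\text{obeys}\quad
\langle\Phi,A(\mathbf a)B(\mathbf b)\Phi\rangle=\mathbf a\cdot\mathbf b. \tag{18}
$$

For $c=0$ this is Eq. (17), so let $c>0$. Because $\phi$ is a bijection, for any $\mathbf b$ there is a direction $\mathbf u$ at station 1 whose outcome $+1$ selects $\mathbf M_2=\mathbf b$. Let the outcome $-1$ select $\mathbf b'$, and let $p,p'$ be the probabilities of these outcomes. Averaging over them gives $p\mathbf b+p'\mathbf b'=c\,\mathbf e$.

Put $\chi=\frac12[1+A(\mathbf u)]\psi$ and $\chi'=\psi-\chi$. Then $B(\mathbf b)\chi=\chi$ and $B(\mathbf b')\chi'=\chi'$. The operators $B$ commute with $A(\mathbf u)$, so

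$$
\langle B(\mathbf b)\psi,B(\mathbf b')\psi\rangle=\langle\chi,B(\mathbf b')\chi\rangle+\langle\chi',B(\mathbf b)\chi'\rangle=\mathbf b\cdot\mathbf b'.
$$

The vector $[pB(\mathbf b)+p'B(\mathbf b')]\psi$ therefore has norm $c$. By Eq. (17), its inner product with the unit vector $A(\mathbf e)\psi=B(\mathbf e)\psi$ is also $c$. It thus equals $cB(\mathbf e)\psi$. Consequently,

$$
p'B(\mathbf b')\,\xi=[cB(\mathbf e)-pB(\mathbf b)]\,\xi \tag{19}
$$

for every $\xi$ obtained from $\psi$ by operators of station 1.

Choose $\xi=\frac12[1+xA(\mathbf a)]\psi_\pm$, so that $B(\mathbf e)\xi=\pm\xi$. Take squared norms in Eq. (19) and use $p'^2=c^2+p^2-2cp\,b_\parallel$. This gives $\langle\xi,B(\mathbf b)\xi\rangle=\pm b_\parallel\|\xi\|^2$. Multiplying by $x$ and summing over $x=\pm1$ yields

$$
\langle\psi_\pm,A(\mathbf a)B(\mathbf b)\psi_\pm\rangle
=\pm\tfrac12\,b_\parallel\big\langle\psi,A(\mathbf a)[1\pm B(\mathbf e)]\psi\big\rangle
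=\tfrac12(1\pm c)\,a_\parallel b_\parallel.
$$

These two diagonal terms add up to $a_\parallel b_\parallel$. By Eq. (17), the two cross terms between $\psi_+$ and $\psi_-$ add up to $s\,\mathbf a_\perp\cdot\mathbf b_\perp$. Equation (18) follows.

Equation (18) implies $A(\mathbf a)\Phi=B(\mathbf a)\Phi$, and hence $\langle A(\mathbf a)\Phi,A(\mathbf b)\Phi\rangle=\mathbf a\cdot\mathbf b$. So $A(\mathbf a)-\sum_ia_iA(\mathbf e_i)$ annihilates $\Phi$, where the $\mathbf e_i$ are the coordinate directions.

Let $\mathcal K$ be the smallest closed subspace that contains $\psi$ and is invariant under all $A$ and $B$. It is equally generated by $\Phi$, because $\psi$ and $\Phi$ are related by an invertible polynomial in $A(\mathbf e)$. Since $A(\mathbf a)\Phi=B(\mathbf a)\Phi$, products of $B$'s acting on $\Phi$ already span a dense part of $\mathcal K$. These products commute with $A$, so $A(\mathbf a)=\sum_ia_iA(\mathbf e_i)$ on $\mathcal K$. The same argument applies to $B$.

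Thus *on $\mathcal K$, both operators are linear in the direction*. Because they square to one, operators of the same station for orthogonal directions anticommute on $\mathcal K$.

### 4.2 Three or more stations

Fixing all arguments of $F$ except $\mathbf n_k,\mathbf n_l$ gives a *slice*. By Section 3.2, a slice is zero or a positive multiple of Eq. (13) or Eq. (15). Call $k$ and $l$ *linked* if the last case occurs for some slice.

That case is characterized by a nonzero determinant of the $(d+1)\times(d+1)$ coefficient matrix of the slice. The determinant is a polynomial in the remaining arguments. For linked stations, the case therefore occurs on a dense open set.

Suppose that no station is linked to two others. The links then divide the stations into blocks of size one or two. On a product of small open caps where $F>0$, the mixed derivatives of $\ln F$ between different blocks vanish by Eq. (13). There $F$ is a constant times a product over the blocks, each factor being $F$ with the arguments outside that block held fixed. By analyticity this holds everywhere. After normalization the factors are robust experiments with one or two stations, and Section 4.1 supplies a quantum model for their product.

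Now let $d\ge4$, and suppose that station 1 is linked to both 2 and 3. We show that no quantum model exists.

Choose $\mathbf n_2,\dots,\mathbf n_N$ such that the $(1,2)$ and $(1,3)$ slices are both of type (15). Let $\mathbf n_1$ be the direction for which $F=0$. Given a model, write $\Pi_k(\mathbf n)=[1+A_k(\mathbf n)]/2$ and $\Pi_k=\Pi_k(\mathbf n_k)$, and absorb the $\Pi_k$ with $k\ge4$ into $\psi$. The vector $\omega=\Pi_2\Pi_3\psi$ is nonzero, because the marginals of Eq. (15) are positive.

After normalization, $\Pi_3\psi$ is a model of the $(1,2)$ slice. Let $\phi$ be the conformal map of that slice, so that $\phi(\mathbf n_2)=\mathbf n_1$. Then

$$
\Pi_1(\phi(\mathbf b))\,\Pi_2(\mathbf b)\,\Pi_3\psi=0\quad\text{for all }\mathbf b.
$$

By Section 4.1 we may differentiate this identity at $\mathbf b=\mathbf n_2$. For each unit vector $\mathbf u\perp\mathbf n_1$ there is a unit vector $\mathbf t\perp\mathbf n_2$ with $D\phi\,\mathbf t=\kappa\mathbf u$, and conformality makes $\kappa>0$ independent of $\mathbf u$. Differentiating along $\mathbf t$ and multiplying by $A_2(\mathbf t)$ gives

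$$
A_1(\mathbf u)A_2(\mathbf t)\,\omega=-\kappa^{-1}\Pi_1\Pi_3\psi. \tag{20}
$$

The right-hand side does not depend on $\mathbf u$.

Since $d\ge4$, there are three orthonormal vectors $\mathbf u_1,\mathbf u_2,\mathbf u_3$ perpendicular to $\mathbf n_1$. Put

$$
U=A_1(\mathbf u_1)A_1(\mathbf u_2),\qquad V=A_1(\mathbf u_1)A_1(\mathbf u_3).
$$

Equating Eq. (20) for $\mathbf u_1$ and $\mathbf u_2$ gives $U\omega=U'\omega$, where $U'=A_2(\mathbf t_2)A_2(\mathbf t_1)$. The same reasoning for the $(1,3)$ slice involves the same vector $\omega$. It gives $V\omega=V'\omega$ for an operator $V'$ of station 3. Operators of different stations commute, so

$$
UV\omega=V'U'\omega=U'V'\omega=VU\omega.
$$

However, $\omega$ lies in the subspace $\mathcal K$ of the $(1,2)$ slice, on which the unitaries $U$ and $V$ anticommute. Hence $\omega=0$, a contradiction.

Experiments of this kind exist. In terms of the stereographic coordinates $\boldsymbol\zeta_k=\mathbf n_{k\perp}/(1+n_{k\parallel})$, let

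$$
F=\frac{1}{N2^N}\,\Big|\sum_{k=1}^N\boldsymbol\zeta_k\Big|^2\;\prod_{k=1}^N(1+n_{k\parallel}). \tag{21}
$$

Because $|\boldsymbol\zeta_k|^2=(1-n_{k\parallel})/(1+n_{k\parallel})$, this nonnegative function extends to a polynomial that is affine in each $\mathbf n_k$. Its constant term is $2^{-N}$, so it is normalized.

It has a zero on every line. When the other coordinates are finite, the zero is at $\boldsymbol\zeta_k=-\sum_{l\ne k}\boldsymbol\zeta_l$, and the remaining cases follow by compactness. Hence Eq. (8) holds and the experiment is robust. The zero moves with each $\boldsymbol\zeta_l$, so all pairs of stations are linked. For $d=3$, Eq. (21) describes the W state.

We have obtained our second result.

> **Result 2.** For $d\ge4$, a robust experiment has a quantum model if and only if it is a product of robust experiments with one or two stations. For every $d\ge4$ and $N\ge3$, Eq. (21) is robust and has no quantum model.

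## 5. Relation to previous work

### 5.1 Logical inference and separation

The robustness criterion and the separation procedure are due to De Raedt and co-workers [1,2]. They later gave LI descriptions that have no quantum counterpart [9]. They also extended separation to spin 1, noting that separation supplies the formalism but not the state [5]. Result 1 makes the relation between the two ideas an equivalence, for any number of two-outcome stations, and identifies all the states that occur.

The angle $\Theta$ of Section 2 measures Wootters' statistical distance [10]. Lax [11] derives the Born rule from non-expansion of the Fisher metric and a calibration condition. That argument is close to the one following Eq. (3), but it takes the quantum state space as given.

### 5.2 Locally quantum correlations

Barnum et al. [12] proved that local quantum measurements and no-signalling give only quantum correlations for two parties. Acín et al. [3] showed that this fails for three. Frembs and Döring [13] recover bipartite quantum states by adding conditions on dilations and on local time evolution.

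The closest result to ours is that of Garner, Krumm and Müller [14]; see also Ref. [15]. They characterize the quantum correlations of two parties with two binary measurements each. Their assumptions are no-signalling and an affine, unbiased response of each selected experiment to its direction. They point out that, because of Ref. [3], their theorem cannot be extended to general scenarios without modification.

Assumption 3 is stronger than their local condition, since it also forces $|\mathbf M_k|=1$. Assumption 2 is weaker than no-signalling. With these changes the characterization holds for every $N$ and yields the wavefunction itself.

A different recent route [16] certifies a full quantum subtheory, including transformations. It starts from a general probabilistic theory that obeys information causality and reproduces a prescribed quantum table in a network.

### 5.3 Dimension and methods

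Three-dimensional Bloch balls have been singled out before by the existence of reversible interactions [17,18]. Result 2 uses no dynamics and decides quantum realizability for each robust experiment.

Several tools are borrowed:

- Positive joint distributions are determined by their conditional distributions [19].
- Expressions such as Eq. (10) test for factors of multilinear polynomials [20].
- For $N=2$, the step from Eq. (8) to a wavefunction corresponds to the known classification of positive maps that preserve purity [21].
- Lorentz matrices are a standard description of local filtering of two qubits [22].
- Section 4.1 combines Tsirelson's construction [8] with a rigidity statement of the kind known from self-testing of partially entangled pairs [23,24].

## 6. Summary

Section 2 shows that robustness fixes the SG probabilities without any assumption about the symmetry of the source.

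Section 3 extends this to $N$ stations. The impossible events of two correlated stations define a conformal map of the sphere, which forces no-signalling and separation. Unique factorization of a polynomial then produces the complex amplitudes and the Born rule. The robust experiments are exactly those described by pure states of $N$ spin-1/2 objects.

Section 4 shows that three is the largest spatial dimension in which every robust experiment is quantum. The distinction first appears with three stations, so it cannot be seen in the SG and EPRB experiments.

The results concern ideal experiments with two outcomes per station that satisfy the assumptions exactly. We have not treated more outcomes, time evolution, or error bounds for approximately robust data.

## References

1. H. De Raedt, M. I. Katsnelson, H. C. Donker and K. Michielsen, arXiv:1506.03373 (2015).
2. H. De Raedt, M. I. Katsnelson and K. Michielsen, Ann. Phys. 347, 45 (2014); arXiv:1303.4574.
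3. A. Acín et al., Phys. Rev. Lett. 104, 140404 (2010); arXiv:0911.3606.
4. P. Hartman, Math. Z. 69, 202 (1958).
5. H. De Raedt, M. I. Katsnelson, D. Willsch and K. Michielsen, Ann. Phys. 403, 112 (2019); arXiv:1805.08583.
6. Ll. Masanes, arXiv:quant-ph/0512100 (2005).
7. S. Popescu and D. Rohrlich, Found. Phys. 24, 379 (1994).
8. B. S. Tsirelson, J. Soviet Math. 36, 557 (1987).
9. H. De Raedt, M. I. Katsnelson and K. Michielsen, Ann. Phys. 396, 96 (2018).
10. W. K. Wootters, Phys. Rev. D 23, 357 (1981).
11. A. Lax, arXiv:2604.27339 (2026).
12. H. Barnum, S. Beigi, S. Boixo, M. B. Elliott and S. Wehner, Phys. Rev. Lett. 104, 140401 (2010); arXiv:0910.3952.
13. M. Frembs and A. Döring, arXiv:2204.11471 (2022).
14. A. J. P. Garner, M. Krumm and M. P. Müller, Phys. Rev. Research 2, 013112 (2020); arXiv:1907.09274.
15. A. Aloy, T. D. Galley, C. L. Jones, S. L. Ludescher and M. P. Müller, arXiv:2312.09278 (2023).
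16. A. Streltsov, arXiv:2612.41279.
17. Ll. Masanes, M. P. Müller, D. Pérez-García and R. Augusiak, J. Math. Phys. 55, 122203 (2014); arXiv:1111.4060.
18. M. Krumm and M. P. Müller, npj Quantum Inf. 5, 7 (2019).
19. D. Brook, Biometrika 51, 481 (1964).
20. A. Shpilka and I. Volkovich, "On the relation between polynomial identity testing and finding variable disjoint factors," Proc. ICALP (2010).
21. E. B. Davies, *Quantum Theory of Open Systems* (Academic Press, 1976).
22. F. Verstraete, J. Dehaene and B. De Moor, Phys. Rev. A 64, 010101 (2001).
23. T. H. Yang and M. Navascués, Phys. Rev. A 87, 050102 (2013).
24. C. Bamps and S. Pironio, Phys. Rev. A 91, 052111 (2015).
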